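\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\noindent{\LARGE\bf Poisson and Radon Kernels on Quantum\\[2mm]
Hyperboloids of Arbitrary Signature}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Complex powers of the Poisson kernel and a Radon
transform are constructed for both quantum hyperboloids of
$U_q\mathfrak u(p,r)$, for all $p,r\ge1$. The Radon transform is shown to be
injective, and explicit inversion and Plancherel formulas are obtained.
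Conversely, every intertwining kernel is a superposition of these powers. On
one of the two hyperboloids this requires a regularity condition, which cannot
be dropped.

\section{Introduction}

The group $U(p,r)$ acts on the hyperboloids $H_\pm=\{(z,z)=\pm1\}$ and on the
cone $C=\{(\zeta,\zeta)=0\}$. Harmonic analysis on $H_\pm$ (cf.\ \cite{Fa})
rests on the invariant kernels
\[
\overline{(z,\zeta)}^{\,\lambda}(z,\zeta)^{\mu},\qquad
\lambda,\mu\in\C,\quad\lambda-\mu\in\Z, \tag{1.1}
\]
and on their inverse Mellin transform, the kernel of the Radon transform.

Vaksman \cite{V} quantized these kernels on $H_+$ for $p=1$ and real
$\lambda=\mu$. He defined the powers $P^\lambda$ of the quantum Poisson kernel
and the $\delta$-functions of $P$, and proved that they are intertwining. He
also considered products $\prod P_i^{\lambda_i}$ in which one exponent may be
non-integer.

Powers of the Poisson kernel and the Fourier transform were later worked out
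for the quantum disc \cite{SSV}, and a Poisson integral for the quantum matrix
ball was studied in \cite{Hua}. Bershtein and Sinel'shchikov \cite{BS}
introduced invariant integrals on the quantum $H_-$ and $C$ in arbitrary
signature, together with the principal series. Plancherel theorems for
{\em radial\/} functions on $H_-$ are due to Shklyarov and Zhang \cite{SZ}
($r=1$) and to Bershtein and Kolisnyk \cite{BK} ($r>1$). For $p=r=1$ the space
$H_+$ is the quantum group $SU(1,1)$, whose spectral theory is the little
$q$-Jacobi function transform \cite{Ka,KS}. To our knowledge, no analogue of
(1.1) with non-integer exponents has been constructed for $p,r>1$, and
Vaksman's Radon transform has not been inverted for $r>1$.

We treat both hyperboloids, all signatures and all $K$-types. In Section 4 we
construct the analogues $P^{\lambda,\mu}$ of all the kernels (1.1) in closed
form (Theorem 4.3) and check that they include Vaksman's $P^\lambda$. In
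Section 5 we invert the Radon transform (Theorem 5.2). Section 6 contains the
converse of the existence theorem: there are no regular intertwining kernels
other than superpositions of the $P^{\lambda,\mu}$ (Theorem 6.2). In Section 7
all the exponents in $\prod P_i^{\lambda_i}$ are allowed to be complex.

Continuation from integer exponents by rationality in $q^{2\lambda}$ is
Vaksman's idea. He applies it to a binomial expansion around an invertible
coordinate, which is no longer invertible when $p>1$. We apply it to an
expansion in spherical harmonics; related expansions on the quantum sphere are
found in \cite{Fl,IK}. The spectral theory of our radial operators is known
\cite{Ka,KS,BK}, and we rederive the form that we need. The shifted contour in
the inversion formula is modelled on \cite{BSch}, and the use of transitions
between $K$-types on \cite{HT}.

\section{Quantum Hyperboloids and Separation of Variables}

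Throughout, $0<q<1$, $Q=q^2$, $n=p+r-1$, $\Z_+=\{0,1,\dots\}$, and
\[
\tau(z)=\frac{z(z+1)}2,\qquad (Q)_z=\frac{(Q;Q)_\infty}{(Q^{z+1};Q)_\infty},
\qquad \theta(z)=(z,Q/z;Q)_\infty .
\]
Basic hypergeometric series are written as in \cite{GR}.

Let $\cA$ be the algebra of \cite{FRT} with generators $z_i,w_i$
$(0\le i\le n)$ and relations
\[
z_iz_j=qz_jz_i,\quad w_jw_i=qw_iw_j\quad(i<j),\qquad
z_iw_j=qw_jz_i\quad(i\ne j),
\]
\[
w_iz_i=y_i-Q^{-1}y_{i+1},\qquad\text{where } y_i=\sum_{j\ge i}z_jw_j .
\]
The $y_j$ commute with each other, and with $z_i,w_i$ for $i\ge j$. For $i<j$
one has $z_iy_j=Qy_jz_i$ and $w_iy_j=Q^{-1}y_jw_i$.

The algebra $\cA$ is a module algebra over $U=U_q\mathfrak{gl}(n+1)$. In the
conventions of \cite{BS}, $z_j$ and $w_j$ have weights $e_j$ and $-e_j$,
$\mathsf K_i=q^{e_{i-1}-e_i}$,
\[
\Delta X_i^+=X_i^+\otimes1+\mathsf K_i\otimes X_i^+,\qquad
\Delta X_i^-=X_i^-\otimes \mathsf K_i^{-1}+1\otimes X_i^-,
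\]
and the non-zero values of $X_i^\pm$ on the generators are
\begin{align*}
X_i^+z_i&=q^{-1/2}z_{i-1},& X_i^+w_{i-1}&=-q^{-3/2}w_i,\\
X_i^-z_{i-1}&=q^{1/2}z_i,& X_i^-w_i&=-q^{3/2}w_{i-1}.
\end{align*}
The involution $z_i^\star=w_i$ corresponds to $U_q\mathfrak u(n+1)$. The
involution $z_i^*=w_i$ $(i<p)$, $z_i^*=-w_i$ $(i\ge p)$ makes $\cA$ a
$U_q\mathfrak u(p,r)$-module $*$-algebra. For real $t$ put
\[
\cA(t)=\cA/(y_0-t),\qquad x=-y_p=\sum_{i\ge p}z_iz_i^* .
\]
The values $t=1,-1,0$ give $H_+,H_-,C$. On the cone we write $\xi$ for $x$.

We use two standard facts about the quantum sphere \cite{VS,NYM}.

\smallskip
(a) The ordered monomials $z^Iw^J$ form a basis of $\cA$. The component of
bidegree $(l,m)$ is $\cA_{l,m}=\cH_{l,m}\oplus y_0\cA_{l-1,m-1}$, where
$\cH_{l,m}$ is the simple module with highest vector $z_0^lw_n^m$. (For a
single pair of generators, $\cH_{l,m}=0$ unless $lm=0$.)

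(b) The algebra $\cA(1)=\bigoplus\cH_{l,m}$ has an invariant functional $h$
with $h(FF^\star)>0$ for $F\ne0$. On polynomials in $y_1,\dots,y_n$ it is the
expectation under which the ratios $y_i/y_{i-1}$ are independent and equal
$Q^j$, $j\ge1$, with probability proportional to $Q^{j(n+1-i)}$.

\smallskip
\noindent Such expectations are computed by the $q$-binomial theorem:
\[
\sum_{j\ge0}Q^{jz}(Q^{j+1};Q)_m=\frac{(Q)_m}{(Q^z;Q)_{m+1}}. \tag{2.1}
\]

A {\em type\/} is a quadruple $\sigma=(a,b,c,d)\in\Z_+^4$ with $ab=0$ if $p=1$
and $cd=0$ if $r=1$. Its {\em charge\/} is $\varkappa=a-b+c-d$. Let
$\cY_\sigma$ be the simple module over
$U_q\mathfrak k=U_q(\mathfrak{gl}(p)\oplus\mathfrak{gl}(r))$ with highest
vector $z_0^aw_{p-1}^bz_p^cw_n^d$. These modules are pairwise non-isomorphic.
For $Y\in\cY_\sigma$ write $Y[f]=f(Q^ax)Y$, and put
\[
A=r+c+d,\quad B=p-1+a+b,\quad \alpha=q^{A+B},\quad
\rho_\sigma(x)=x^A\prod_{i=1}^B(x+tQ^i).
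\]

\head{Proposition 2.1.} {\em One has
$\cA=\bigoplus_\sigma\C[y_0,x]\otimes\cY_\sigma$, and hence
$\cA(t)=\bigoplus_\sigma\C[x]\otimes\cY_\sigma$.}

\pf Mark the generators with $i<p$ by one prime and the others by two. By (a),
multiplication identifies $\cA$ with
$\C[z']\otimes\C[w']\otimes\C[z'']\otimes\C[w'']$. Apply (a) to each pair of
factors. The non-harmonic part of a pair is obtained by inserting
$\sum z_i\otimes w_i$ between its factors. In the first pair this is left
multiplication by $y_0+Q^jx$, where $j$ is the degree in $z'$. In the second it
is left multiplication by a non-zero multiple of $x$. So $\cA$ is the direct
sum of the spaces
\[
x^i\prod_{j=a}^{a+m-1}(y_0+Q^jx)\cdot\cY_\sigma,\qquad i,m\ge0. \tag{2.2}
\]
For each $\sigma$ these polynomials form a basis of $\C[y_0,x]$. \eop

Let $\E$ be the projection onto the component of type $\sigma=0$.

\head{Proposition 2.2.} {\em There is a scalar product on
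$\bigoplus\cY_\sigma$, independent of $t$, for which different types are
orthogonal and, for $Y\in\cY_\sigma$ and $Y'$ of any type,}
\[
\rho_0(x)\,\E\big(Y[f_1]\,Y'[f_2]^*\big)
=\langle Y,Y'\rangle\,(f_1\bar f_2\rho_\sigma)(Q^ax). \tag{2.3}
\]
{\em For $t=1$, $h$ is proportional to
$\nu_c(F)=\sum_{x\in-Q^{p+\Z_+}}\rho_0(x)\,\E F(x)$.}

\pf By Schur's lemma, $\E(YY'^*)$ vanishes for different types. On $\cY_\sigma$
it is a fixed definite form times a homogeneous polynomial in $y_0,x$ of degree
$a+b+c+d$. To find the polynomial, take $t=1$ and the highest vector $Y$. Up to
a power of $Q$,
\[
YY^\star=\prod_{i=0}^{a-1}(y_0-Q^iy_1)\prod_{i=1}^{b}(y_{p-1}-Q^{-i}y_p)
\prod_{i=0}^{c-1}(y_p-Q^iy_{p+1})\cdot y_n^d .
\]
Only the first $p$ ratios in (b) affect the dependence of $h(y_p^jYY^\star)$ on
$j$. By (2.1), those with $i=1$, $1<i<p$ and $i=p$ contribute constant
multiples of
\[
\frac{Q^j}{(Q^{A+j+b+p-1};Q)_{a+1}},\qquad
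\frac{Q^j}{1-Q^{A+j+b+p-i}},\qquad
\frac{Q^{(b+1)j}}{(Q^{A+j};Q)_{b+1}} .
\]
If $p=1$, only the first or the last factor occurs, according as $b=0$ or
$a=0$. Thus
\[
h\big((Q^ay_p)^jYY^\star\big)=\mathrm{const}\cdot Q^{(B+1)j}/(Q^{A+j};Q)_{B+1}.
\]
By (2.1) again, $h(Y[f]Y^\star)$ is proportional to the sum of $f\rho_\sigma$
over $-Q^{B+1+\Z_+}$. For $\sigma=0$ this is the last assertion. A measure with
bounded support is determined by its moments, so $\rho_0\E(YY^\star)$ is
proportional to $\rho_\sigma(Q^ax)$. Homogeneity gives (2.3) for all $t$.
Finally, $Y^*=(-1)^{c+d}Y^\star$, and $\rho_\sigma(Q^ax)/\rho_0(x)$ has the
sign $(-1)^{c+d}$ for $t=1$ and small $x<0$. Hence $\langle Y,Y\rangle>0$. \eop

Consider the $q$-hypergeometric operator
\begin{align*}
L_\sigma f(x)={}&\alpha\Big(1+\frac tx\Big)\big(f(Qx)-f(x)\big)\\
&+\alpha^{-1}\Big(1+\frac{tQ^{B+1}}x\Big)\big(f(x/Q)-f(x)\big)
+(\alpha+\alpha^{-1})f(x).
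\end{align*}
It is formally symmetric with respect to $\rho_\sigma$. For $s=\alpha Q^k$ the
equation
\[
L_\sigma f=(s+s^{-1})f \tag{2.4}
\]
has the solutions $\Phi_k$ and $\Phi_{\tilde k}$, where $\tilde k=-k-A-B$ and
\[
\Phi_k(x)=x^k\,{}_2\phi_1\big(Q^{-k},Q^{1-A-k};Q^{1-A-B-2k};Q,-tQ/x\big).
\]
For $k\in\Z_+$ and $t\neq0$, $\Phi_k$ is the monic little $q$-Jacobi
polynomial, orthogonal with weight $\rho_\sigma$ on $-tQ^{B+1+\Z_+}$
\cite[\S7.3]{GR}.

\head{Corollary 2.3.} {\em The module $\cH_{l,m}$ is spanned by the elements
$Y[\Phi_k]$ with $k=l-a-c=m-b-d\ge0$ and $t$ replaced by $y_0$. There is a
central element $\Omega\in U$ such that $\Omega\,Y[f]=Y[L_\sigma f]$ in every
$\cA(t)$.}

\pf In $\cA(1)$ the space $\cH_{l,m}$ is the orthogonal complement of
$\cA_{l-1,m-1}$ in $\cA_{l,m}$, so the first claim follows from (2.3). By
\cite{FRT,NYM}, $U$ has central elements acting on the module of highest weight
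$(m_0,\dots,m_n)$ by $\sum q^{2m_i+n-2i}$ and by $q^{-\sum m_i}$. Hence some
central $\Omega$ acts on each $\cH_{l,m}$ by $s+s^{-1}$, where $s=q^{l+m+n}$.
Now compare with (2.4). \eop

\section{Basic Functions and Intertwining Kernels}

A {\em difference operator\/} is a finite sum $Df(x)=\sum a_j(x)f(Q^jx)$ with
Laurent polynomial coefficients. Its transpose is
$D^Tf(x)=\sum(a_jf)(Q^{-j}x)$. The Leibniz rule gives
\[
X_p^\pm f(x)=\frac{f(Q^{\pm1}x)-f(x)}{(Q^{\pm1}-1)x}\,X_p^\pm(x).
\]
Therefore, for $X\in U$ and $Y\in\cY_\sigma$,
\[
X\,Y[f]=\sum_iY_i[D_if]. \tag{3.1}
\]
Here the sum is finite, the $Y_i\in\cY_{\sigma_i}$ are linearly independent,
and the $D_i$ are difference operators depending polynomially on $t$. The
product and the involution are given by similar formulas.

A linear or multilinear difference operator that vanishes on polynomials is
zero. So the same formulas define a module $*$-algebra when $f$ runs over all
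functions on a lattice $Q^{\beta+\Z}$, and (2.3) and the formula for $\Omega$
remain valid. We fix any real $\beta$ if $t=1$, and take $\beta=0$ otherwise.
On the cone this is no loss, since the generators can be rescaled. Put
\[
\Gamma=Q^{\beta+\Z}\quad(t=1),\qquad \Gamma=Q^{-\Z_+}\quad(t=-1),\qquad
\Gamma=Q^{\Z}\quad(t=0).
\]
All the $\rho_\sigma$ are positive on $\Gamma$. For finitely supported $F$ let
$\nu(F)=\sum_\Gamma\rho_0\,\E F$.

\head{Proposition 3.1.} {\em The functional $\nu$ is invariant. The form
$(F,G)=\nu(FG^*)$ is given by}
\[
(Y[f_1],Y'[f_2])=\langle Y,Y'\rangle\sum_\Gamma f_1\bar f_2\rho_\sigma.
\tag{3.2}
\]

\pf Let $Df=\E((X-\varepsilon(X))Y[f])$. We must show that
$D^T(\rho_01_\Gamma)=0$. For $t\ne0$ put $\Gamma_c=-tQ^{p+\Z_+}$. Rescaling the
$z_i$ identifies $\cA(t)$ with $\cA(1)$, so $\sum_{\Gamma_c}\rho_0Df=0$ for
polynomials $f$, by Proposition 2.2. Taking $f=x^j$ for all large $j$, we get
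$D^T(\rho_01_{\Gamma_c})=0$.

The Laurent polynomial $D^T\rho_0$ therefore has infinitely many zeros and
vanishes identically. By continuity this holds for $t=0$ too. This settles the
cases $t=0,1$. For $t=-1$ use the equality
$\rho_01_\Gamma=\rho_0-\rho_01_{\Gamma_c}$ on $Q^\Z$.

Formula (3.2) follows from (2.3). For $t=-1$ one uses that $\rho_\sigma$
vanishes at $Q,\dots,Q^a$. \eop

Invariance gives $(XF,G)=(F,X^\dagger G)$ whenever $F$ or $G$ is finitely
supported. Here $X^\dagger=S^{-1}(S(X)^*)$ does not depend on $t$. Hence the
functions orthogonal to all finitely supported ones form a submodule. It is
stable under right multiplication by $\cA(t)$, and it is zero unless $t=-1$.
The quotient is
\[
\cE=\bigoplus_\sigma\{\text{functions on }\Gamma\}\otimes\cY_\sigma .
\]
Its submodule $\cD$ of finitely supported elements is the space of
{\em basic functions}. We write $\cD(H)$, $\cE(C)$ and so on, with $H=H_\pm$.

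The substitution $z_i\mapsto Qz_i$, $w_i\mapsto w_i$ defines an automorphism
$\vartheta$ of the module algebra $\cE(C)$. From now on
\[
\lambda-\mu=\varkappa\in\Z,\quad u=Q^\lambda,\quad
k=\lambda-a-c=\mu-b-d,\quad s=q^{\lambda+\mu+n}=q^{n-\varkappa}u .
\]
The {\em principal series\/} module $I_{\lambda,\mu}$ is the $u$-eigenspace of
$\vartheta$ in charge $\varkappa$. It is spanned by the $Y[\xi^k]$, and we put
$\|\sum Y_\sigma[\xi^k]\|^2=\sum\langle Y_\sigma,Y_\sigma\rangle$.

\head{Definition 3.2.} A {\em kernel\/} on $H\times C$ is a linear map
$T:\cD(H)\to\cE(C)$. It is {\em intertwining\/} if it is a morphism of
$U$-modules.
\medskip

An element $K=\sum k'\otimes k''$ of $\cA(t)\otimes\cA(0)^{\rm op}$ multiplies
kernels by the rule $(KT)(F)=\sum T(Fk')k''$. It is itself regarded as the
kernel $F\mapsto\sum\nu(Fk')k''$. The invariant elements give intertwining
kernels and form a subalgebra \cite[Proposition 2.6]{V}. As in \cite{V}, the
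elements
\[
K_1=\sum_jz_j\otimes w_j,\qquad K_2=\sum_jQ^{-j}w_j\otimes z_j
\]
are invariant, and $K_1K_2-QK_2K_1=(1-Q)\,y_0\otimes y_0=0$. The
{\em Poisson kernel\/} is $P=K_1K_2$. For $l,m\in\Z_+$ put
\[
P^{l,m}=Q^{\tau(l)}K_2^lK_1^m,\qquad\text{so that}\quad P^{l,l}=P^l. \tag{3.3}
\]

\section{Complex Powers of the Poisson Kernel}

For $t=1$ let
\[
\varphi^+_\sigma(x)={}_2\phi_1\big(Q^{-k},Q^{k+A+B};Q^A;Q,-Q^{-B}x\big).
\]
This solution of (2.4) continues analytically to $x\ge0$ and is entire in
$s+s^{-1}$. Its Taylor coefficients at $x=0$ are Laurent polynomials in $u$.

For $t=-1$ the coefficient of $f(Qx)$ in $L_\sigma$ vanishes at $x=1$. So (2.4)
has a unique solution $\varphi_\sigma^-$ on $\Gamma$ with
$\varphi_\sigma^-(1)=1$. Its value at $Q^{-j}$ is a polynomial of degree $j$ in
$s+s^{-1}$.

Put $g(k)=Q^{-\beta k}\theta(-Q^{\beta-k})/\theta(-Q^\beta)$. Then $g(0)=1$ and
$g(k+1)=Q^{-k-1}g(k)$, so $g$ interpolates $Q^{-\tau(k)}$. Define
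\begin{align*}
c_\sigma^+(k)&=Q^{-Bk}g(k)\,
\frac{(Q)_{A-1}(Q)_{2k+A+B-1}}{(Q)_{k+A-1}(Q)_{k+A+B-1}},\\
c_\sigma^-(k)&=\frac{(Q)_B(Q)_{2k+A+B-1}}{(Q)_{k+B}(Q)_{k+A+B-1}} .
\end{align*}
We omit the superscript when it is the sign of $t$. For generic $k$,
\[
\varphi_\sigma=c_\sigma(k)\Phi_k+c_\sigma(\tilde k)\Phi_{\tilde k}
\quad\text{on }\Gamma. \tag{4.1}
\]
For $t=1$ this is \cite[(4.3.2)]{GR}. To check it for $t=-1$, use the Wronskian
\[
W(f_1,f_2)=\alpha\rho_\sigma(x)(1+t/x)\big(f_1(x)f_2(Qx)-f_1(Qx)f_2(x)\big),
\]
which is constant on pairs of solutions. For either sign of $t$, letting
$x\to\infty$ gives $W(\Phi_k,\Phi_{\tilde k})=s^{-1}-s$. For $t=-1$, letting
$x\to1$ in the equation for $\Phi_{\tilde k}$ gives
\begin{align*}
W(\varphi_\sigma^-,\Phi_{\tilde k})
&=\alpha\rho_\sigma(1)\lim_{x\to1}(1-x^{-1})\Phi_{\tilde k}(Qx)\\
&=\frac{(Q)_B}s\,\frac{(Q^{k+A+B},Q^{k+B+1};Q)_\infty}{(Q,Qs^2;Q)_\infty}
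=(s^{-1}-s)\,c_\sigma^-(k).
\end{align*}
Together with the symmetry $k\leftrightarrow\tilde k$, this proves (4.1).

For $k\in\Z_+$ one has $\varphi_\sigma=c_\sigma(k)\Phi_k$. If $t=1$ this is
seen from the leading coefficient, and if $t=-1$ from the $q$-Vandermonde sum
for $\Phi_k(1)$.

The coefficients of the Poisson kernel will be
\begin{align*}
\gamma_\sigma^+&=(-1)^{c+d}Q^{e}\,
\frac{(Q)_{p-1}(Q)_{r-1}(Q)_\lambda(Q)_\mu}{(Q)_{A-1}(Q)_k(Q)_{k+B}},
\tag{4.2}\\
\gamma_\sigma^-&=(-1)^{c+d}Q^{e-Bk}g(k)\,
\frac{(Q)_{p-1}(Q)_{r-1}(Q)_\lambda(Q)_\mu}{(Q)_B(Q)_k(Q)_{k+A-1}},
\tag{4.3}
\end{align*}
where
\[
e=pr+\tau(p-1)+\tau(\lambda)-\tau(k+B)+n\mu-A(k+B+1).
\]
The terms of $e$ quadratic in $\lambda$ cancel. Hence, for fixed $\varkappa$,
the functions $\gamma^+_\sigma$ and $\gamma_\sigma^-/g(\lambda)$ are rational in
$u$. The products $\gamma_\sigma^+c_\sigma^+(k)$ and
$\gamma_\sigma^-c_\sigma^-(k)$ are given by the same expression, which we
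denote by $\mathbf c_\sigma$.

\head{Proposition 4.1.} {\em Let $l,m\in\Z_+$, and let $\{Y_{\sigma i}\}$ be an
orthonormal basis of $\cY_\sigma$. Then}
\[
P^{l,m}=\sum_{\sigma}\mathbf c_\sigma\sum_i
Y_{\sigma i}[\Phi_k]^*\otimes Y_{\sigma i}[\xi^k], \tag{4.4}
\]
{\em where $(\lambda,\mu)=(l,m)$ and $\sigma$ runs over the types of charge
$l-m$ with $k\ge0$.}

\pf Both sides come from $\cA_{m,l}\otimes\cA(0)$, and $\cA_{m,l}$ embeds in
$\cA(1)$. So we may assume $t=1$. Since $h$ is faithful, an element
$\sum k'\otimes k''$ is determined by the map $F\mapsto\sum\nu_c(Fk')k''$ on
$\cA(1)$.

For $P^{l,m}$ this map is a morphism into the part of $\cA(0)$ of bidegree
$(l,m)$, which is isomorphic to $\cH_{l,m}$. By Corollary 2.3 it kills the other
$\cH_{l',m'}$ and sends $Y[\Phi_k]$ to $M\,Y[\xi^k]$, with $M$ independent of
$\sigma$.

To find $M$, take $Y=z_0^lw_n^m$. By weight, only the term
$w_0^lz_n^m\otimes w_n^mz_0^l=Q^{-lm}Y^\star\otimes Y$ of $K_2^lK_1^m$
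contributes. We have $YY^\star=Q^{lm}y_n^m(y_1;Q)_l$, and (b) and (2.1) give
\[
h\big(y_n^m(y_1;Q)_l\big)=Q^{nm}\frac{(Q)_n(Q)_l(Q)_m}{(Q)_{l+m+n}},
\]
\[
\nu_c(1)=(-1)^rQ^{pr+\tau(p-1)}\frac{(Q)_{p-1}(Q)_{r-1}}{(Q)_n}.
\]
Therefore
\[
M=(-1)^rQ^{pr+\tau(p-1)+\tau(l)+nm}\,
\frac{(Q)_{p-1}(Q)_{r-1}(Q)_l(Q)_m}{(Q)_{l+m+n}}.
\]

By (2.3), the map attached to the right side of (4.4) also kills the other
$\cH_{l',m'}$. It sends $Y[\Phi_k]$ to
$\gamma_\sigma^+\big(\sum\varphi_\sigma^+\Phi_k\rho_\sigma\big)Y[\xi^k]$, with
the sum over $-Q^{B+1+\Z_+}$. The norm formula for the little $q$-Jacobi
polynomials \cite[\S7.3]{GR} reads
\[
\sum\varphi_\sigma^+\Phi_k\rho_\sigma=(-1)^AQ^{A(k+B+1)+\tau(k+B)}\,
\frac{(Q)_{A-1}(Q)_k(Q)_{k+B}}{(Q)_{2k+A+B}}.
\]
Since $2k+A+B=l+m+n$, the product of this sum with $\gamma_\sigma^+$ is $M$.
\eop

\head{Definition 4.2.} For complex $\lambda,\mu$ with
$\lambda-\mu=\varkappa\in\Z$, the kernel
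$P^{\lambda,\mu}:\cD(H)\to I_{\lambda,\mu}$ is given on types of charge
$\varkappa$ by
\[
P^{\lambda,\mu}(Y[f])=
\gamma_\sigma\Big(\sum_\Gamma f\varphi_\sigma\rho_\sigma\Big)Y[\xi^k],
\tag{4.5}
\]
and is zero on the other types.

\head{Theorem 4.3.} {\em Let $p,r\ge1$ and $t=\pm1$.}

(i) {\em For fixed $\varkappa$, the kernel $P^{\lambda,\mu}$ is meromorphic in
$u\in\C^*$. Its poles are at most simple and lie where both $Q^\lambda$ and
$Q^\mu$ belong to $\{Q^{-1},Q^{-2},\dots\}$. There are no poles if $t=1$, $p=1$
or $t=-1$, $r=1$.}

(ii) {\em For $\lambda,\mu\in\Z_+$ it coincides with\/} (3.3).

(iii) {\em Away from the poles it is intertwining, and}
\[
K_1P^{\lambda,\mu}=Q^\lambda P^{\lambda,\mu+1},\quad
K_2P^{\lambda,\mu}=Q^{-\lambda-1}P^{\lambda+1,\mu},\quad
PP^{\lambda,\mu}=P^{\lambda+1,\mu+1}.
\]

\pf (i) Poles can come only from $(Q)_\lambda(Q)_\mu/((Q)_k(Q)_{k'})$, where
$k'=k+B$ for $t=1$ and $k'=k+A-1$ for $t=-1$. Both $(Q)_\lambda/(Q)_k$ and
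$(Q)_\mu/(Q)_k$ are polynomials in $u$, and $1/(Q)_{k'}$ is entire. This locates
the poles. In the two special cases $\{k,k'\}$ equals $\{\lambda-c,\mu-d\}$ or
$\{\lambda-a,\mu-b\}$ respectively, so the quotient is a polynomial.

(ii) This follows from (4.4) and (3.2), since $1/(Q)_k=0$ for negative integers
$k$.

(iii) Consider the identity $P^{\lambda,\mu}X=XP^{\lambda,\mu}$, or one of the
three displayed identities. Apply the difference of its two sides to $Y[f]$. By
(3.1) and its analogue for products, the result is a finite sum
\[
\sum_i\Big(\sum_{x\in\Gamma}f(x)G_i(u,x)\Big)Y_i[\xi^{k_i}]
\]
with linearly independent $Y_i$. Each $G_i$ is a combination, with Laurent
polynomial coefficients in $u$, of functions
$\gamma_{\sigma'}D^T(\varphi_{\sigma'}\rho_{\sigma'}1_\Gamma)$. By (ii) and
(3.3), $G_i(Q^l,x)=0$ on $\Gamma$ for all large integers $l$.

If $t=-1$, then $G_i/g(\lambda)$ is rational in $u$ for each $x$, so $G_i=0$.

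If $t=1$, then $G_i$ is analytic for $x>0$ and meromorphic at $x=0$, with
Laurent coefficients rational in $u$. These coefficients vanish at $u=Q^l$,
because $\Gamma$ accumulates at $0$. Hence they vanish identically, and
$G_i=0$. \eop

\head{Proposition 4.4.} {\em For $t=1$, $p=1$ and real $\lambda$, the kernel
$P^{\lambda,\lambda}$ is the kernel $P^\lambda$ of\/} \cite[Definition 4.8]{V},
{\em expanded in types.}

\pf Write $K_i=K_i'+K_i''$, where $K_i'$ is the term with $j=0$. In \cite{V} one
expands (3.3) by the $q$-binomial formula and replaces $Q^l$ by $u$. Grouped by
powers of $K_1''$ and $K_2''$, that series is
\begin{multline*}
\sum_{i,j\ge0}b_ib_j\,Q^{\tau(\lambda)-\tau(\lambda-m)}\,
(K_2'')^i(K_2')^{m-i}\\
\times\frac{(-Q^{m-\lambda}x;Q)_\infty}{(-x;Q)_\infty}\,\xi^{\lambda-m}\,
(K_1')^{m-j}(K_1'')^j,
\end{multline*}
where $m=\max(i,j)$ and $b_j=(-1)^jQ^{\tau(j)}(u^{-1};Q)_j/(Q)_j$.

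A given monomial, or a given type, receives contributions from only one value
of $i-j$. The elements $K_1'',K_2''$ commute with $x$ and $\xi$. They equal
$\sqrt{x\xi}$ times fixed bounded elements on a product of two quantum spheres.
For fixed $i-j$ the terms therefore have norm
$O(\mathrm{const}^m\,Q^{m^2/2})$, locally uniformly in $u\in\C^*$ and in complex
$\sqrt x$ near $[0,\infty)$.

So the series can be expanded in types term by term. After division by
$\xi^\lambda$, the resulting coefficients are analytic for $x\ge0$, and their
Taylor coefficients at $0$ are Laurent polynomials in $u$. They agree with those
of (4.5) at $u=Q^l$, and hence for all $u$. \eop

\section{The Radon Transform and Its Inversion}

By Theorem 4.3, for $0<|u|<Q^{-1}$ there is a pointwise convergent expansion
\[
P^{\lambda,\lambda-\varkappa}=\sum_{j\in\Z}u^jR_{j,\varkappa}. \tag{5.1}
\]
The intertwining property is a system of finite linear relations among the
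values of a kernel. So each $R_{j,\varkappa}$ is intertwining. Moreover,
\[
PR_{j,\varkappa}=Q^jR_{j,\varkappa},\qquad \sum_jR_{j,0}=P^{0,0}=1,\qquad
R_{j,\varkappa}=\vartheta^{-j}R_{0,\varkappa}.
\]
Thus $R_{j,0}$ plays the role of $\delta(P-Q^j)$. For $t=p=1$ these are the
kernels of \cite[Section 5]{V}, up to the rescaling of the cone. They
annihilate all functions of non-zero charge, so we include the other charges.

\head{Definition 5.1.} The {\em Radon transform\/} is
$R=\sum_\varkappa R_{0,\varkappa}:\cD(H)\to\cE(C)$.
\medskip

For $F\in\cD(H)$ of charge $\varkappa$, the Mellin transform of $RF$ is
\[
\widehat F(u)=\sum_ju^j\vartheta^{-j}RF=P^{\lambda,\mu}F .
\]
Write it as $\sum_\sigma\widehat F_\sigma(u)[\xi^k]$ with
$\widehat F_\sigma(u)\in\cY_\sigma$, and put
\[
\mathbf c(\lambda,\mu)=Q^{pr+\tau(p-1)+\tau(\varkappa)-n(\varkappa+1)}\,
g(\lambda)\,
\frac{(Q)_{p-1}(Q)_{r-1}(Q)_{\lambda+\mu+n-1}}{(Q)_{\lambda+n-1}(Q)_{\mu+n-1}} .
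\]

\head{Theorem 5.2.} {\em The Radon transform is injective. For $F\in\cD(H)$ of
charge $\varkappa$ one has, pointwise on $\Gamma$,}
\[
F=\lim_{\epsilon\to0}\frac1{2\pi i}\oint_{|s|=\epsilon}
\sum_\sigma\frac{\widehat F_\sigma(u)[\Phi_{\tilde k}]}{\mathbf c_\sigma}\,
\frac{du}u, \tag{5.2}
\]
{\em where the circles avoid the zeros of the $c_\sigma(k)$. Furthermore,}
\[
\|F\|^2=\frac1{4\pi i}\oint_{|s|=1}
\frac{\|\widehat F(u)\|^2}{|\mathbf c(\lambda,\mu)|^2}\,\frac{du}u+\|F_d\|^2 .
\tag{5.3}
\]
{\em Here $-F_d$ is the sum of the residues of the integrand of\/} (5.2) {\em in
$0<|s|<1$. Equivalently, $F_d$ is the orthogonal projection of $F$ onto the
closed span of the $Y[\Phi_{\tilde k}]$ with $|s|<1$ and}
\[
\begin{array}{ll}
Q^{k+A}\in Q^{-\Z_+}\ \text{ or }\ u\in-Q^{\beta+\Z}&\quad(t=1),\\[1mm]
Q^{k+B+1}\in Q^{-\Z_+}&\quad(t=-1).
\end{array} \tag{5.4}
\]

\pf It suffices to take $F=Y[f]$. The integrand of (5.2) is then
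$Y[\Phi_{\tilde k}]\,c_\sigma(k)^{-1}\sum f\varphi_\sigma\rho_\sigma$, which is
single-valued in $u$.

The operator $L_\sigma$ is a Jacobi operator in $\ell^2(\Gamma,\rho_\sigma)$
whose coefficients are bounded as $x\to\infty$. If $t=-1$ it is bounded and
self-adjoint. If $t=1$ and the end $x=0$ is of limit circle type, impose there
the self-adjoint condition $W(\cdot,1)\to0$. The solution $\varphi_\sigma^+$ is
square summable near $0$ and satisfies this condition, because
$W(\varphi_\sigma^+,1)=O(x^A)$. In both cases $\Phi_{\tilde k}$ is square
summable at infinity for $|s|<1$.

By \cite[Chapter 2]{Te}, the resolvent kernel is the product of these two
solutions divided by their Wronskian. By (4.1), the kernel of
$(s+s^{-1}-L_\sigma)^{-1}$ with respect to $\rho_\sigma$ is therefore
\[
\frac{\varphi_\sigma(\min(x,x'))\,\Phi_{\tilde k}(\max(x,x'))}
{(s^{-1}-s)\,c_\sigma(k)} . \tag{5.5}
\]
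So the spectrum outside $[-2,2]$ consists of isolated eigenvalues at the zeros
of $c_\sigma(k)$. These are the points (5.4).

Integrate the resolvent over the ellipse $\{s+s^{-1}:|s|=\epsilon\}$. The result
is the spectral projection of the interval
$[-\epsilon-\epsilon^{-1},\epsilon+\epsilon^{-1}]$, which tends strongly to the
identity. Replacing the numerator of (5.5) by
$\varphi_\sigma(x')\Phi_{\tilde k}(x)$ changes the quotient by a polynomial in
$s+s^{-1}$, by the three-term recurrence. This does not affect the integral.
Since $d(s+s^{-1})=(s-s^{-1})\,du/u$ and $s\mapsto s+s^{-1}$ reverses the
orientation of the circle, we obtain (5.2). As $R$ preserves charge, it is
injective.

Now move the contour to $|s|=1$. The poles crossed give the projections onto the
eigenvectors. There is no pole on the unit circle, because the factor
$(s^2;Q)_\infty$ in $1/c_\sigma(k)$ cancels the possible simple poles at
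$s=\pm1$. On this circle $\tilde k=\bar k$. Symmetrizing in $s\mapsto s^{-1}$
and using (4.1), we get (5.3) with $|\mathbf c_\sigma|$ in place of
$|\mathbf c|$.

It remains to show that $|\mathbf c_\sigma|=|\mathbf c|$ for $|s|=1$. Put
$\omega=\lambda+\mu+n$, $k_1=k$ and $k_2=k+B$, so that $A=\omega-k_1-k_2$. Up to
a sign and a factor depending only on $\lambda,\mu$, the function
$\mathbf c_\sigma$ equals
\[
\frac{Q^{\tau(k_1)+\tau(k_2)-\omega k_2}}
{(Q)_{k_1}(Q)_{\omega-1-k_1}(Q)_{k_2}(Q)_{\omega-1-k_2}} .
\]
This makes sense for all $k_1,k_2\in\lambda+\Z$. If $|s|=1$, then
$|Q^\omega|=1$ and $\omega-k_i=-\bar k_i$. Lowering $k_i$ by one therefore
multiplies the modulus by $|Q^{-k_i}-1|/|1-Q^{-\bar k_i}|=1$, for $s\ne\pm1$. So
we may put $k_1=\mu$ and $k_2=\lambda$, which turns $\mathbf c_\sigma$ into
$\pm\mathbf c(\lambda,\mu)$. \eop

\noindent{\em Remarks.} (i) On $H_-$ the set (5.4) is finite for each $\sigma$,
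and the integral in (5.2) is constant for small $\epsilon$. By (4.5), $f$ is
supported in $x\le Q^{-j}$ if and only if $\widehat F_\sigma/\gamma_\sigma$ is a
polynomial of degree at most $j$ in $s+s^{-1}$, and every such polynomial
occurs. This describes the range of $R$.

(ii) On $H_+$ every type has infinitely many eigenvectors with $u<0$. For
$p=r=1$ they form the strange series of \cite{Ka,KS}. So the term $F_d$ is needed
even for $p=1$, $\varkappa=0$, where the classical spectrum is purely continuous.

\section{Description of the Intertwining Kernels}

An intertwining kernel $T$ preserves types, so we may fix the charge
$\varkappa$. By Schur's lemma,
\[
T(Y[f])=Y\Big[\xi^{-a-c}\sum_{x\in\Gamma}f(x)\rho_\sigma(x)T_\sigma(x,\xi)\Big]
\]
with scalar functions $T_\sigma$. For $P^{\lambda,\mu}$ they are
$\gamma_\sigma\varphi_\sigma(x)\xi^\lambda$. On $H_+$ the lattice accumulates at
the submanifold $x=0$, where all basic functions vanish, and a condition is
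needed there.

\head{Definition 6.1.} An intertwining kernel on $H_+\times C$ is
{\em regular\/} if for each $\sigma$ there is an $M$ such that
$|T_\sigma(x,\xi)|\le M(\xi^M+\xi^{-M})$ for $x\le1$. On $H_-\times C$ all
intertwining kernels are called regular.
\medskip

Let $\cR$ be the Fr\'echet algebra of holomorphic functions of $u\in\C^*$ if
$t=1$, and let $\cR=\C[u^{\pm1}]$ if $t=-1$. In the second case every linear
functional counts as continuous. The rule $v(Q^j)=\langle v,u^j\rangle$
identifies the dual $\cR'$ with a space of functions on $Q^\Z$. These are the
functions of at most power growth at $0$ and $\infty$ if $t=1$, and all functions
if $t=-1$. The element $u$ acts on $\cR'$ by $v(\xi)\mapsto v(Q\xi)$.

Put $\cN=\sum_\sigma\cR\gamma_\sigma$, with the sum over the types of charge
$\varkappa$. Let $\cN'$ be the space of functionals on $\cN$ that are continuous
on each $\cR\gamma_\sigma$. For $\psi\in\cN'$ define the {\em superposition\/}
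$T=\psi(P^{\lambda,\lambda-\varkappa})$ by
\[
T_\sigma(x,Q^j)=\psi\big(u^j\gamma_\sigma\varphi_\sigma(x)\big).
\]

\head{Theorem 6.2.} {\em The map
$\psi\mapsto\psi(P^{\lambda,\lambda-\varkappa})$ is a bijection from $\cN'$ onto
the space of regular intertwining kernels of charge $\varkappa$.}
\medskip

We need three propositions. In them $T$ is a regular intertwining kernel.

\head{Proposition 6.3.} {\em There are $v_\sigma\in\cR'$ such that
$T_\sigma(x,\cdot)=\varphi_\sigma(x)v_\sigma$.}

\pf Since $T$ commutes with $\Omega$, the function
$V(x)=T_\sigma(x,\cdot)$ satisfies (2.4), with $s=q^{n-\varkappa}u$ acting on
$\cR'$. For $t=-1$ this gives the claim with $v_\sigma=V(1)$.

Let $t=1$. For $x\le1$, $V$ is bounded in a weighted sup-norm Banach space on
which $u^{\pm1}$ are bounded operators. For $W_x=W(V,1)(x)$, equation (2.4) reads
\[
W_{x/Q}-W_x=\rho_\sigma(x)(s+s^{-1}-\alpha-\alpha^{-1})V(x)=O(x^A).
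\]
So $W_x$ has a limit as $x\to0$. The limit is zero, since $W_x$ is
$V(x)-V(Qx)$ times a factor asymptotic to $\mathrm{const}\cdot x^{A-1}$, and $V$
is bounded. Hence
\[
\|V(x)-V(Qx)\|\le\mathrm{const}\cdot x\sup_{x'\le x}\|V(x')\|,
\]
and $V$ has a limit $v_\sigma$ at $0$. The solution
$V_1=V-\varphi_\sigma v_\sigma$ obeys the same estimate and tends to $0$. Summing
the estimate gives
$\sup_{x'\le x}\|V_1\|\le\mathrm{const}\cdot x\sup_{x'\le x}\|V_1\|$. Thus $V_1$
vanishes for small $x$, and so everywhere. \eop

Call two types of the same charge {\em adjacent\/} if they differ by $1$ in
exactly one of $a,b$ and in exactly one of $c,d$, and agree otherwise.

\head{Proposition 6.4.} {\em Let $\sigma,\sigma'$ be adjacent, with $A'=A-1$.
One can choose $X$ and $Y\in\cY_\sigma$ so that\/} (3.1) {\em has a term of type
$\sigma'$ whose operator $D$ has real coefficients and, for $t=1$, satisfies
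$(Df)(0)=e_Df(0)$ on power series, with a constant $e_D\ne0$.}

\pf Let $J\subset\cA(1)$ be the ideal generated by the $z_i,w_i$ with $i\ge p$.
Reordering a monomial never decreases the number of these letters. So, by (2.2),
$J^j$ is spanned by the $Y[x^i]$ with $c+d+2i\ge j$. Also
$X_p^\pm J^j\subset J^{j-1}$.

Let $Y'\in\cY_{(a,b,0,0)}$ be a real weight vector. Modulo $J^{c+d}$ we have,
with non-zero constants,
\begin{align*}
X_p^+\big((Y'z_p^cw_n^d)[f]\big)&\equiv
\mathrm{const}\cdot f(0)\,Y'z_{p-1}\,z_p^{c-1}w_n^d&&(c>0),\\
X_p^-\big((Y'w_p^dz_n^c)[f]\big)&\equiv
\mathrm{const}\cdot f(0)\,Y'w_{p-1}\,w_p^{d-1}z_n^c&&(d>0).
\end{align*}
The quotient $\cA(1)/J$ is the quantum sphere in $p$ variables. It suffices to
show that right multiplication by $z_{p-1}$ has non-zero components
$\cH_{a,b}\to\cH_{a+1,b}$ and $\cH_{a,b}\to\cH_{a,b-1}$ there, and that right
multiplication by $w_{p-1}$ has non-zero components
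$\cH_{a,b}\to\cH_{a,b+1}$ and $\cH_{a,b}\to\cH_{a-1,b}$, whenever the targets are
non-zero. For the two raising components take $Y'=z_{p-1}^aw_0^b$ and
$Y'=z_0^aw_{p-1}^b$ respectively. The two lowering components are adjoint to
raising ones with respect to $h(FG^\star)$. All structure constants are real, so
$D$ can be taken real. \eop

We write $\doteq$ for equality up to a non-zero monomial in $u$.

\head{Proposition 6.5.} {\em Let $\sigma_1,\sigma_2$ be adjacent. Suppose that
$\sigma_2$ has the smaller $A$ if $t=1$, and the smaller $B$ if $t=-1$. Then
$\gamma_{\sigma_1}/\gamma_{\sigma_2}$ is a Laurent polynomial, and
$v_{\sigma_1}=(\gamma_{\sigma_1}/\gamma_{\sigma_2})\,v_{\sigma_2}$.}

\pf Name the two types $\sigma,\sigma'$ so that $A'=A-1$, and take $D$ from
Proposition 6.4. Since $U$ commutes with $\vartheta$, at $t=0$ the operator $D$
has the form $\xi^{-a-c}v\mapsto\xi^{-a'-c'}\pi(u)v$ with a Laurent polynomial
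$\pi$. The equality $TX=XT$ gives
\[
D^T(\rho_{\sigma'}T_{\sigma'}1_\Gamma)=\pi(u)\rho_\sigma T_\sigma. \tag{6.1}
\]
The adjoint $T^*:\cD(C)\to\cE(H)$ is also a morphism. It sends
$Y[\xi^{-a-c}v]$ to
$Y[\sum_\xi v(\xi)\xi^{n-\varkappa}\overline{T_\sigma(x,\xi)}]$. Summing by parts
in $XT^*=T^*X$, we get
\[
DT_\sigma=\pi(\tilde u)T_{\sigma'},\qquad \tilde u=Q^{\varkappa-n}/u. \tag{6.2}
\]
The substitution $u\mapsto\tilde u$ replaces $Q^k$ by $Q^{\tilde k}$. Every
relation that we deduce between $v_\sigma$ and $v_{\sigma'}$ also holds between
$\gamma_\sigma$ and $\gamma_{\sigma'}$, since we may take $T=P^{\lambda,\mu}$.

Let $t=1$. As $x\to0$, (6.2) gives $e_Dv_\sigma=\pi(\tilde u)v_{\sigma'}$. This
proves the claim. By (4.2) it also shows that
\[
\pi(\tilde u)\doteq\frac{\gamma^+_\sigma}{\gamma^+_{\sigma'}}\doteq
\begin{cases}1-Q^{k+1},&B'=B-1,\\ 1-Q^{k+B+1},&B'=B+1.\end{cases} \tag{6.3}
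\]

Let $t=-1$. The polynomial $\pi$ is the same as before. At $x=1$, (6.2) and (6.1)
read
\[
e_1(u)v_\sigma=\pi(\tilde u)v_{\sigma'},\qquad
e_2(u)v_{\sigma'}=\pi(u)v_\sigma,
\]
with Laurent polynomials $e_1,e_2$. If $B'=B-1$, then (4.3) gives
$\gamma_\sigma^-/\gamma_{\sigma'}^-\doteq1-Q^{k+1}\doteq\pi(\tilde u)$, so
$e_1\doteq1$. If $B'=B+1$, then
$\gamma_{\sigma'}^-/\gamma_\sigma^-\doteq1-Q^{k+A-1}\doteq\pi(u)$, so
$e_2\doteq1$. The claim follows in both cases. \eop

\noindent{\em Proof of Theorem 6.2.} A superposition is intertwining, because the
intertwining property consists of finite linear relations. It is regular by the
continuity of $\psi$. It has $v_\sigma(Q^j)=\psi(u^j\gamma_\sigma)$, so it
determines $\psi$.

Conversely, let $T$ be regular and intertwining. It suffices to find an
$\cR$-linear map $\cN\to\cR'$ with $\gamma_\sigma\mapsto v_\sigma$. Its
composition with evaluation at $\xi=1$ is then the required $\psi$, by
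Proposition 6.3.

By Proposition 6.5 we need only consider the types with $c=d=0$ if $t=1$, and
those with $a=b=0$ if $t=-1$. If $t=1$, $p=1$ or $t=-1$, $r=1$, there is only one
such type, and we are done. Otherwise they form a sequence
$\sigma_0,\sigma_1,\dots$.

For $t=1$, consecutive members $(a,b,0,0)$ and $(a+1,b+1,0,0)$ are both adjacent
to $(a,b+1,1,0)$. For $t=-1$, the members $(0,0,c,d)$ and $(0,0,c+1,d+1)$ are both
adjacent to $(1,0,c,d+1)$. Proposition 6.5 and the ratios found in its proof give
\[
l_jv_{\sigma_j}=m_jv_{\sigma_{j+1}},\qquad
l_j\gamma_{\sigma_j}=m_j\gamma_{\sigma_{j+1}},
\]
where
\[
\begin{array}{lll}
l_j\doteq1-Q^{\lambda-a},&m_j\doteq1-Q^{\lambda+p+b}&\quad(t=1),\\[1mm]
l_j\doteq1-Q^{\lambda-c},&m_j\doteq1-Q^{\lambda+r+d}&\quad(t=-1).
\end{array}
\]
At each point of $\C^*$, either no $l_j$ vanishes or no $m_j$ vanishes.

Consider the $\C[u^{\pm1}]$-module with generators $\eta_0,\dots,\eta_N$ and
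relations $l_j\eta_j=m_j\eta_{j+1}$ $(j<N)$. All its fibres are one-dimensional,
so it is free of rank one. Hence $\eta_j\mapsto\gamma_{\sigma_j}$ identifies it
with $\sum_{j\le N}\C[u^{\pm1}]\gamma_{\sigma_j}$. The assignment
$\gamma_{\sigma_j}\mapsto v_{\sigma_j}$ is therefore well defined on this free
module, and it extends $\cR$-linearly. These maps are compatible as $N$ grows,
and together they give the required map on $\cN$. \eop

\head{Corollary 6.6.} (i) {\em On Vaksman's hyperboloid $(t=p=1)$, the regular
intertwining kernels of charge $\varkappa$ are exactly the sums
$\sum_j\psi_jR_{j,\varkappa}$ with $\psi_j$ of at most exponential growth.}

(ii) {\em For all $p,r$, both signs of $t$ and all $\lambda,\mu$, the regular
morphisms $\cD(H)\to I_{\lambda,\mu}$ form a one-dimensional space.}

\pf Write $\{\lambda,\mu\}=\{\lambda_+,\lambda_-\}$ with
$\lambda_+-\lambda_-=|\varkappa|$. For $t=1$,
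\[
\gamma_{\sigma_j}\doteq(Q^{\lambda_--j+1};Q)_j\big/(Q^{\lambda_++1};Q)_{p-1+j}.
\]
For $t=-1$ the same formula holds for $\gamma_{\sigma_j}/g(\lambda)$, with $r$ in
place of $p$. If $t=p=1$, only $j=0$ occurs, so $\cN=\cR$. This gives (i), with
$\psi_j=\psi(u^j)$.

In general, these formulas show that the orders of the elements of $\cN$ at a
point $u_0$ are bounded below. Since $\cN$ is an increasing union of cyclic
$\cR$-modules, $(u-u_0)\cN$ has codimension one. The kernel
$\psi(P^{\lambda,\lambda-\varkappa})$ takes values in the $u_0$-eigenspace of
$\vartheta$ exactly when $\psi$ vanishes on $(u-u_0)\cN$. Such a $\psi$ is a
multiple of a Laurent coefficient at $u_0$, and so belongs to $\cN'$. This gives
(ii). \eop

\noindent{\em Remark.} Regularity cannot be dropped on $H_+$. For generic
$\lambda$, replace $\gamma_\sigma\varphi_\sigma$ by $\mathbf c_\sigma\Phi_k$ in
(4.5). The ratios $\mathbf c_\sigma/\mathbf c$ are rational in $u$. So the proof
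of Theorem 4.3(iii) applies, after one removes the factor $\mathbf c\,x^\lambda$
and expands in $1/x$. This gives a second morphism into $I_{\lambda,\mu}$. By
(4.1) it is not proportional to $P^{\lambda,\mu}$, so it is not regular.

\section{Products of Poisson Kernels}

Take $N$ hyperboloids, of either sign, and one cone. For integer exponents, pair
the ordered product $P_1^{l_1,m_1}\cdots P_N^{l_N,m_N}$ of
\cite[Section 6]{V} with a basic function $F_i$ in the $i$-th group of variables.
The cone carries the opposite multiplication, so the result is
$P^{l_N,m_N}(F_N)\cdots P^{l_1,m_1}(F_1)$. This expression extends to arbitrary
exponents.

\head{Corollary 7.1.} {\em Let $\lambda_i-\mu_i\in\Z$, with no
$(\lambda_i,\mu_i)$ a pole. Then}
\[
F_N\otimes\dots\otimes F_1\longmapsto
P^{\lambda_N,\mu_N}(F_N)\cdots P^{\lambda_1,\mu_1}(F_1)
\]
{\em is a morphism of $U$-modules into $I_{\sum\lambda_i,\sum\mu_i}$, meromorphic
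in all the exponents. If $\sum\lambda_i=\sum\mu_i=-n$, its composition with
$G\mapsto\xi^n\E G$ is an invariant distribution on the product of the
hyperboloids.}

\pf The first claim follows from Theorem 4.3, since $\cE(C)$ is a module algebra
and $\vartheta$ is an automorphism of it. For the second, note that
$\rho_0=\xi^n$ on the cone, and that $\xi^n\E G$ is a constant for
$G\in I_{-n,-n}$. Let $D$ be as in the proof of Proposition 3.1, and let $f$ be a
Laurent polynomial. The constant term of $\rho_0Df$ equals that of $fD^T\rho_0$,
which is zero. So $G\mapsto\xi^n\E G$ is invariant. \eop

These distributions are quantum analogues of generalized hypergeometric functions
in the sense proposed in \cite[Section 6]{V}, now with all $N$ exponents free of
integrality conditions.

\begin{thebibliography}{99}

\bibitem{V} L.~L.~Vaksman, Intertwining operators and quantum homogeneous spaces,
arXiv:q-alg/9511007.

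\bibitem{Fa} J.~Faraut, Distributions sph\'eriques sur les espaces hyperboliques,
J. Math. Pures Appl. 58 (1979), 369--444.

\bibitem{SSV} D.~Shklyarov, S.~Sinel'shchikov, L.~Vaksman, On function theory in
quantum disc: $q$-differential equations and Fourier transform,
arXiv:math/9809002.

\bibitem{Hua} O.~Bershtein, S.~Sinel'shchikov, A $q$-analog of the Hua equations,
arXiv:0904.0389.

\bibitem{BS} O.~Bershtein, S.~Sinel'shchikov, Function theory on a $q$-analog of
complex hyperbolic space, J. Geom. Phys. 62 (2012), 1323--1337.

\bibitem{SZ} D.~Shklyarov, G.~Zhang, Berezin transform on the quantum unit ball,
arXiv:math/0305123.

\bibitem{BK} O.~Bershtein, Ye.~Kolisnyk, Harmonic analysis on quantum complex
hyperbolic spaces, SIGMA 7 (2011), 078.

\bibitem{Ka} T.~Kakehi, Eigenfunction expansion associated with the Casimir
operator on the quantum group $SU_q(1,1)$, Duke Math. J. 80 (1995), 535--573.

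\bibitem{KS} E.~Koelink, J.~Stokman, with an appendix by M.~Rahman, Fourier
transforms on the quantum $SU(1,1)$ group, arXiv:math/9911163.

\bibitem{Fl} P.~G.~A.~Floris, Addition formula for $q$-disk polynomials,
arXiv:math/9411231.

\bibitem{IK} N.~Z.~Iorgov, A.~U.~Klimyk, A Laplace operator and harmonics on the
quantum complex vector space, arXiv:math/0207244.

\bibitem{BSch} E.~P.~van den Ban, H.~Schlichtkrull, Fourier inversion on a
reductive symmetric space, Acta Math. 182 (1999), 25--85.

\bibitem{HT} R.~Howe, E.-C.~Tan, Homogeneous functions on light cones: the
infinitesimal structure of some degenerate principal series representations,
Bull. Amer. Math. Soc. 28 (1993), 1--74.

\bibitem{FRT} N.~Yu.~Reshetikhin, L.~A.~Takhtadzhyan, L.~D.~Faddeev, Quantization
of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990), 193--225.

\bibitem{VS} L.~L.~Vaksman, Ya.~S.~Soibelman, The algebra of functions on the
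quantum group $SU(n+1)$, and odd-dimensional quantum spheres, Leningrad Math. J.
2 (1991), 1023--1042.

\bibitem{NYM} M.~Noumi, H.~Yamada, K.~Mimachi, Finite dimensional representations
of the quantum group $GL_q(n;\C)$ and the zonal spherical functions on
$U_q(n-1)\backslash U_q(n)$, Japan. J. Math. 19 (1993), 31--80.

\bibitem{GR} G.~Gasper, M.~Rahman, Basic Hypergeometric Series, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{Te} G.~Teschl, Jacobi Operators and Completely Integrable Nonlinear
Lattices, Amer. Math. Soc., 2000.

\end{thebibliography}
\end{document}
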